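\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pf}{\mathscr{P}}
\newcommand{\AT}{A_\T^I}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Causal evolution and the continuity equation:\\
a short proof of Miller's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_t$ be probability measures carried by the time slices of a globally
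hyperbolic spacetime. A theorem of Miller identifies three ways of saying that
they evolve causally: (i) they increase in the causal order, (ii) they are the
marginals of a measure on causal curves, (iii) they solve the continuity
equation with a causal vector field. We give a short proof built around the
inequality $\mu_s(K)\le\mu_t(J^+(K))$. One application of the Hahn--Banach
theorem turns this inequality into a measure on curves, and an ordinary cutoff
function derives it from the continuity equation. No coupling, lifting or
superposition theorem is needed, and no smoothing theorem for causal functions.
\end{abstract}

\noindent MSC classes: 53C50, 49Q22, 60B05

\section{Introduction and main results}

Optimal transport on a spacetime starts from the requirement that no mass
travel faster than light. For a pair of measures, Eckstein and Miller
\cite{EM1} expressed this by extending the causal relation from events to
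probability measures. For a family of measures indexed by time one can also ask
that the mass move along causal curves, or that its flux be a causal vector
field. Miller \cite{Mil21}, building on \cite{Mil17}, proved that these
requirements are equivalent. Our purpose is to prove that theorem by elementary
means.

Let $(\M,g)$ be a globally hyperbolic spacetime of any dimension, with
signature $(-+\dots+)$. We write $p\preceq q$ if $p=q$ or a piecewise smooth
future-directed causal curve runs from $p$ to $q$. The set of such pairs is
$J^+\subset\M^2$, and $J^\pm(K)$ are the causal future and past of a set $K$.
Fix a \emph{Cauchy temporal function} $\T\colon\M\to\R$, that is, a smooth
function with past-directed timelike gradient such that every inextendible
timelike curve meets each slice $\M_t:=\T^{-1}(t)$, $t\in\R$, exactly once.
Fix also an interval $I$ with nonempty interior $I^\circ$ (for a single point
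everything below is trivial). For $S\subset\R$ put $\M_S:=\T^{-1}(S)$.

\begin{defn}
A \emph{$\T$-evolution} is a family $\mu=(\mu_t)_{t\in I}$ of Borel probability
measures on $\M$ with $\supp\mu_t\subset\M_t$. It is \emph{causal} if for all
$s\le t$ in $I$ there is $\omega\in\Pf(\M^2)$ with marginals $\mu_s,\mu_t$ and
$\omega(J^+)=1$.
\end{defn}

\begin{defn}
$\AT$ is the set of continuous curves $\gamma\colon I\to\M$ with
$\T(\gamma(t))=t$ and $\gamma(s)\preceq\gamma(t)$ for all $s\le t$. It carries
the compact-open topology, and $\ev_t(\gamma):=\gamma(t)$.
\end{defn}

We call $\mu$ \emph{measurable} if $t\mapsto\mu_t(B)$ is measurable for each
Borel set $B$. Then $\eta:=\int_I\mu_t\,dt$ is a Radon measure on $\M$. We write
$\Lambda_\mu(f)(t):=\int f\,d\mu_t$, and call $\mu$ \emph{narrowly continuous}
if $\Lambda_\mu(f)$ is continuous for each bounded continuous $f$. Narrow
continuity implies measurability.

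\begin{defn}
A \emph{causal velocity field} for a measurable $\T$-evolution $\mu$ is a Borel
vector field $X$ that is future-directed causal with $X\T=1$ $\eta$-a.e., and
that satisfies the continuity equation
\begin{equation}\label{CE}
\int X\Phi\,d\eta=0\qquad\text{for all }\Phi\in C_c^\infty(\M_{I^\circ}).
\end{equation}
\end{defn}

\begin{thm}[cf.\ {\cite[Theorem 6]{Mil21}}]\label{main}
For a $\T$-evolution $\mu$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\mu$ is causal.
\item Some $\sigma\in\Pf(\AT)$ satisfies $(\ev_t)_\sharp\sigma=\mu_t$ for all
$t\in I$.
\item $\mu$ is narrowly continuous and has a causal velocity field.
\end{enumerate}
Moreover, the following hold for every measurable $\T$-evolution $\mu$.
\begin{enumerate}[(a)]
\item Any causal velocity field $X$ is of class $L^\infty_{\mathrm{loc}}(\eta)$.
For each $\Phi\in C_c^\infty(\M)$, the function $\Lambda_\mu(X\Phi)$ is defined
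a.e., $\Lambda_\mu(\Phi)\in W^{1,\infty}(I)$, and
$\Lambda_\mu(\Phi)'=\Lambda_\mu(X\Phi)$.
\item A causal velocity field exists if and only if $\mu$ agrees with a causal
$\T$-evolution for almost every $t$.
\end{enumerate}
\end{thm}

Continuity is not listed in condition (iii) of \cite{Mil21}. The proof there
uses it when it evaluates $\Lambda_\mu(\Phi)$ at individual times, and it cannot
be omitted.

\begin{ex}
In Minkowski spacetime let $\mu_t=\delta_{(t,0)}$ for $t\neq0$ and
$\mu_0=\delta_{(0,x)}$ with $x\ne0$. Since $\eta$ ignores a single time,
$\partial_t$ is a causal velocity field. Yet $\mu$ is not causal, because
$(t,0)$ and $(0,x)$ are spacelike separated for small $t$. The example works
both on $I=\R$ and on $I=[0,1]$.
\end{ex}

Thus (iii) makes the implicit assumption explicit, and (b) says exactly what is
true without it.

The proof passes through one further condition, for a pair of times $s<t$:
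\begin{equation}\label{H}
\mu_s(K)\le\mu_t(J^+(K))\qquad\text{for all compact }K\subset\M_s. \tag{H}
\end{equation}
This is the analogue of Hall's marriage condition. It is known to characterize
the existence of a causal coupling \cite[Theorem 1]{EM2} (see also
\cite{EM1,Suhr}), but we do not assume that result. Only two implications take
work.

The first is (H) $\Rightarrow$ (ii). In \cite{Mil21} the measure $\sigma$ is
built from couplings by measurable selection, disintegration, concatenation and
two compactness arguments. Related lifting theorems are those of Kamae and
Krengel \cite{KK} and Beran et al.\ \cite[Theorem 2.43]{Octet}. We obtain
$\sigma$ in one step, for all times at once and for any interval $I$. The method
is the Hahn--Banach approach to marginal problems of Strassen \cite{Str} (see
also \cite{Edw}). Its combination with a value function is in the spirit of
Bernard's proof of the superposition principle \cite{Ber}.

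The second is (iii) $\Rightarrow$ (H). In \cite{Mil21} the continuity equation
is tested against a smooth causal function that vanishes on a prescribed
nonsmooth Cauchy hypersurface, supplied by a theorem of Bernal and S\'anchez
\cite{BS}. In Minkowski spacetime, \cite{EM2} uses the superposition principle
instead. Our observation is that the test functions need not be causal. The
derivatives of the usual cutoffs of $J^+(K)$ in causal directions are uniformly
bounded below and tend to zero pointwise, so Fatou's lemma suffices. The bound
comes from a nearest-point estimate familiar from the theory of flow-invariant
sets \cite[Chapter 4]{CLSW}.

For (ii) $\Rightarrow$ (iii) we average the velocities of the curves. This idea
is Miller's, and it is also used by Gigli, Rott and Zanardini \cite{GRZ} for
their causal continuity inequality. We carry it out with the Radon--Nikodym
theorem, so the Nash embedding and the Sobolev topology on curves used in
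\cite{Mil21} are not required.

Section~\ref{sec:curves} constructs the measure on curves,
Section~\ref{sec:fields} derives (H) from the continuity equation, and
Section~\ref{sec:proof} proves Theorem~\ref{main}. The appendix, which the proof
does not use, covers the restatement of (iii) in terms of operators given in
\cite{Mil21}.

\section{Measures on the space of causal curves}\label{sec:curves}

We need three standard facts from causality theory.
\begin{enumerate}[(C1)]
\item $J^+$ is closed in $\M^2$ \cite[Lemma 14.22]{ON}.
\item For compact $K\subset\M$, the sets $J^\pm(K)\cap\M_{[a,b]}$ are compact
\cite[Corollary A.5.4]{BGP}.
\item Every finite chain $p_1\preceq\dots\preceq p_n$ lies on a piecewise smooth
future-directed causal curve $\rho\colon\R\to\M$ with $\T(\rho(t))=t$.
\end{enumerate}
For (C3), join consecutive points by causal curves, prolong both ends along the
maximal integral curves of $-\nabla\T$, which cross every slice, and take $\T$
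as the parameter.

By Whitney's theorem \cite[Theorem 6.15]{Lee}, $\M$ has a smooth embedding into
a Euclidean space with closed image. Adding $\T$ as the first coordinate, we
regard $\M$ as a closed submanifold of $\R^N$ and its tangent vectors as
elements of $\R^N$. Norms, distances and dot products are Euclidean. The
elements of $C_c^\infty(\M)$ are exactly the restrictions of those of
$C_c^\infty(\R^N)$. The admissible velocities at $p\in\M$ form the set
\[
V_p:=\{v\in T_p\M : v\text{ is future-directed causal and }d\T(v)=1\}.
\]

\begin{lem}\label{lem:V}
Each $V_p$ is compact and convex. For every compact $B\subset\M$ there is $L$
such that
\begin{equation}\label{V}
|v|\le L\quad\text{and}\quad\dist(v,V_q)\le L|p-q|
\qquad\text{for all }p,q\in B,\ v\in V_p.
\end{equation}
\end{lem}

\begin{proof}
Take a smooth local $g$-orthonormal frame $e_0,\dots,e_m$ with $e_0$ a positive
multiple of $-\nabla\T$. Then $V_p$ consists of the vectors
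$(e_0+\sum_{i\ge1}y_ie_i)/d\T(e_0)$ with $|y|\le1$. This gives compactness,
convexity and the first bound. Comparing vectors with the same $y$ gives the
second bound for $|p-q|$ below some threshold depending on $B$. Above the
threshold it follows from the first bound, after increasing $L$.
\end{proof}

\begin{lem}\label{lem:curves}
Each $\gamma\in\AT$ is locally Lipschitz, and $\gamma'(t)\in V_{\gamma(t)}$ for
almost every $t$. Each map $\ev_t\colon\AT\to\M$ is proper. In particular, the
metrizable space $\AT$ is locally compact and $\sigma$-compact.
\end{lem}

\begin{proof}
Fix $t_0\in[a,b]\subset I$ and a compact $K\subset\M$. Take $L$ from \eqref{V}
for the set $B:=(J^+(K)\cup J^-(K))\cap\M_{[a,b]}$, which is compact by (C2).
Let $\gamma(t_0)\in K$ and $a\le s<t\le b$, and choose $\rho$ as in (C3) through
$\gamma(t_0)$, $\gamma(s)$ and $\gamma(t)$. Then $\rho([a,b])\subset B$, and
$\rho'(r)\in V_{\rho(r)}$ for all but finitely many $r$. So $\rho$ is
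$L$-Lipschitz on $[a,b]$, and for almost every $r\in[s,t]$ the vector $\rho'(r)$
is within $L^2(t-s)$ of the convex set $V_{\gamma(s)}$. Averaging over $[s,t]$
yields
\[
|\gamma(t)-\gamma(s)|\le L(t-s),\qquad
\dist\Big(\frac{\gamma(t)-\gamma(s)}{t-s},V_{\gamma(s)}\Big)\le L^2(t-s).
\]
This proves the first assertion. It also shows that $\ev_{t_0}^{-1}(K)$ is
equicontinuous and pointwise bounded. This set is closed in $C(I,\R^N)$ by (C1),
hence compact by the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{prop}\label{prop:lift}
Let $\mu$ be a $\T$-evolution, let $\emptyset\ne G\subset I$, and suppose that
\eqref{H} holds for all $s<t$ in $G$. Then some $\sigma\in\Pf(\AT)$ satisfies
$(\ev_t)_\sharp\sigma=\mu_t$ for all $t\in G$.
\end{prop}

\begin{proof}
\textbf{Step 1.} We claim that for $t_1<\dots<t_n$ in $G$ and
$\varphi_1,\dots,\varphi_n\in C_c(\M)$,
\begin{equation}\label{dual}
\sum_{k=1}^n\int\varphi_k\,d\mu_{t_k}\le
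\sup_{\gamma\in\AT}\sum_{k=1}^n\varphi_k(\gamma(t_k)).
\end{equation}
Put $S_k:=\sum_{j\le k}\varphi_j\circ\ev_{t_j}$, and for $p\in\M_{t_k}$ let
\[
u_k(p):=\max\{S_k(\gamma):\gamma\in\AT,\ \gamma(t_k)=p\}.
\]
The maximum is over a nonempty compact set, by (C3) and
Lemma~\ref{lem:curves}. The function $u_k$ is bounded. It is Borel, since
$\{u_k\ge c\}=\ev_{t_k}(\{S_k\ge c\})$ and proper maps into $\M$ are closed.

For $k<n$ let $w:=u_{k+1}-\varphi_{k+1}$ on $\M_{t_{k+1}}$. Suppose that
$p\in\M_{t_k}$, $q\in\M_{t_{k+1}}$ and $p\preceq q$. If $\gamma$ realizes
$u_k(p)$, then (C3) gives a curve through
$\gamma(t_1),\dots,\gamma(t_k),q$, and therefore $u_k(p)\le w(q)$. So for any
$c\in\R$ and any compact $K\subset\{u_k\ge c\}$, condition \eqref{H} gives
\[
\mu_{t_k}(K)\le\mu_{t_{k+1}}(J^+(K))\le\mu_{t_{k+1}}(\{w\ge c\}).
\]
By inner regularity, $\mu_{t_k}(\{u_k\ge c\})\le\mu_{t_{k+1}}(\{w\ge c\})$ for
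all $c$. Both measures have mass one, so
$\int u_k\,d\mu_{t_k}\le\int w\,d\mu_{t_{k+1}}$, that is,
\[
\int u_k\,d\mu_{t_k}+\int\varphi_{k+1}\,d\mu_{t_{k+1}}
\le\int u_{k+1}\,d\mu_{t_{k+1}}.
\]
Summing over $k$ and using $u_1=\varphi_1$ and $u_n\le\sup S_n$ proves
\eqref{dual}.

\textbf{Step 2.} Since the evaluation maps are proper, the functions
$\sum_k\varphi_k\circ\ev_{t_k}$ as above form a linear subspace of $C_c(\AT)$.
On it define
\[
\ell\Big(\sum_k\varphi_k\circ\ev_{t_k}\Big):=\sum_k\int\varphi_k\,d\mu_{t_k}.
\]
Applying \eqref{dual} to the difference of two representations, with either
sign, shows that $\ell$ is well defined. It is linear, and
$\ell(S)\le\sup S$. By the Hahn--Banach theorem it extends to $C_c(\AT)$ with
the same bound. The extension is positive, because $S\le0$ implies
$\ell(S)\le0$. By the Riesz representation theorem it is given by a Radon
measure $\sigma$. For $t\in G$ we have
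$\int\varphi\circ\ev_t\,d\sigma=\int\varphi\,d\mu_t$ for all
$\varphi\in C_c(\M)$. Hence $(\ev_t)_\sharp\sigma=\mu_t$, and in particular
$\sigma$ has mass one.
\end{proof}

\section{On causal velocity fields}\label{sec:fields}

We first construct the test functions. Below, $\chi_F$ is the indicator
function of $F$.

\begin{lem}\label{lem:cutoff}
Let $s<t$, let $K\subset\M_s$ be nonempty and compact, and put
$F:=J^+(K)\cap\M_{[s,t+1]}$. There are a constant $C$ and functions
$\Phi_\eps\in C_c^\infty(\M)$, $0<\eps<1/5$, with values in $[0,1]$, such that
$\Phi_\eps\to\chi_F$ and $d\Phi_\eps\to0$ pointwise as $\eps\to0$, and
\begin{equation}\label{lower}
d\Phi_\eps(v)\ge-C\qquad\text{for all }p\in\M_{[s,t]},\ v\in V_p.
\end{equation}
\end{lem}

\begin{proof}
The set $F$ is compact by (C2). Let $\delta:=\dist(\cdot,F)$ on $\R^N$, and take
$L$ from \eqref{V} for $B:=\M\cap\{\delta\le1\}$. Let $\delta_\eps$ be the
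convolution of $\delta$ with a smooth probability density supported in the
$\eps$-ball about $0$, so that $|\delta_\eps-\delta|\le\eps$. Fix a smooth
nonincreasing function $\theta$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$, and set
\[
\Phi_\eps:=\theta(\delta_\eps/\eps).
\]
Then $\Phi_\eps=1$ on $F$, $\Phi_\eps=0$ on $\{\delta\ge3\eps\}$, and
$d\Phi_\eps=0$ on both sets. It remains to prove \eqref{lower} when
$\delta(p)<3\eps$.

Let $z\in\R^N$ with $|z-p|\le\eps$, and let $q\in F$ be a point nearest to $z$.
Then $|z-q|\le4\eps$, so $|p-q|\le5\eps<1$. As $\T$ is a coordinate,
$\T(q)<t+1$. By \eqref{V} there is $w\in V_q$ with $|v-w|\le5L\eps$. The
$g$-geodesic $c(h)=q+hw+o(h)$ is future-directed causal, so it stays in $F$ for
small $h\ge0$. Therefore
\[
\delta(z+hv)\le|z+hv-c(h)|\le\delta(z)+5L\eps h+o(h)\qquad(h\downarrow0).
\]
The quotients $(\delta(z+hv)-\delta(z))/h$ are bounded by $|v|$. Averaging them
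in $z$ against the mollifier centred at $p$ and applying Fatou's lemma gives
$v\cdot\nabla\delta_\eps(p)\le5L\eps$. Since $\theta'\le0$, we obtain
\eqref{lower} with $C=5L\sup|\theta'|$.
\end{proof}

For a measurable $\T$-evolution $\mu$, let $G_\mu$ be the set of $t\in I$ such
that, for every $\Phi\in C_c^\infty(\M)$, the averages of $\Lambda_\mu(\Phi)$
over $I\cap[t-h,t+h]$ tend to $\Lambda_\mu(\Phi)(t)$ as $h\downarrow0$. If $\mu$
is narrowly continuous, then $G_\mu=I$. In general $I\setminus G_\mu$ is null by
Lebesgue's differentiation theorem: since
$|\Lambda_\mu(\Phi)|\le\sup|\Phi|$, it suffices to test a countable uniformly
dense set of functions $\Phi$.

\begin{prop}\label{prop:CE}
Let $\mu$ be a measurable $\T$-evolution with a causal velocity field $X$. Then
assertion (a) of Theorem~\ref{main} holds, and \eqref{H} holds for all $s<t$ in
$G_\mu$.
\end{prop}

\begin{proof}
We have $X_p\in V_p$ for $\eta$-a.e.\ $p$, so $X$ is locally essentially bounded
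by \eqref{V}. For $\Phi\in C_c^\infty(\M)$ it follows that
$X\Phi\in L^\infty(\eta)$. An $\eta$-null set is $\mu_t$-null for almost every
$t$, so $\Lambda_\mu(X\Phi)$ is a well-defined element of $L^\infty(I)$. Testing
\eqref{CE} with $(\psi\circ\T)\Phi$, where $\psi\in C_c^\infty(I^\circ)$, and
using $X\T=1$, we get
\[
\int_I\big(\psi'\,\Lambda_\mu(\Phi)+\psi\,\Lambda_\mu(X\Phi)\big)\,dt=0.
\]
This proves (a).

In particular, $\Lambda_\mu(\Phi)$ agrees with a Lipschitz primitive of
$\Lambda_\mu(X\Phi)$ almost everywhere, and hence at every point of $G_\mu$. So
for $s<t$ in $G_\mu$,
\[
\int\Phi\,d\mu_t-\int\Phi\,d\mu_s=\int_{\M_{[s,t]}}X\Phi\,d\eta .
\]
Given a nonempty compact $K\subset\M_s$, insert the functions $\Phi_\eps$ of
Lemma~\ref{lem:cutoff} and let $\eps\to0$. The left side tends to
$\mu_t(F)-\mu_s(F)$. On the right, the integrands are at least $-C$ almost
everywhere and tend to zero, and $\eta(\M_{[s,t]})=t-s$ is finite. By Fatou's
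lemma the limit is nonnegative. Thus
$\mu_s(K)\le\mu_s(F)\le\mu_t(F)\le\mu_t(J^+(K))$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{(ii) $\Rightarrow$ (i).} Take $\omega:=(\ev_s,\ev_t)_\sharp\sigma$.

\emph{(i) $\Rightarrow$ (ii).} If $\omega$ has marginals $\mu_s,\mu_t$ and
$\omega(J^+)=1$, then
\[
\mu_s(K)=\omega\big((K\times\M)\cap J^+\big)\le\omega\big(\M\times J^+(K)\big)
=\mu_t(J^+(K)).
\]
So \eqref{H} holds, and Proposition~\ref{prop:lift} applies with $G=I$.

\emph{(iii) $\Rightarrow$ (ii).} Here $G_\mu=I$, so
Propositions~\ref{prop:CE} and~\ref{prop:lift} give $\sigma$.

\emph{(ii) $\Rightarrow$ (iii).} Narrow continuity follows from dominated
convergence. Let $P$ be the product of $\sigma$ and Lebesgue measure on
$\AT\times I^\circ$, and let $e(\gamma,t):=\gamma(t)$, so that
$e_\sharp P=\eta$. By Lemma~\ref{lem:curves} and Fubini's theorem, the
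difference quotients of the curves converge $P$-a.e.\ to a measurable map
$(\gamma,t)\mapsto\gamma'(t)\in V_{\gamma(t)}$. By \eqref{V} this map is bounded
on $e^{-1}(B)$ for each compact $B$. The Radon--Nikodym theorem, applied to each
component, gives a locally $\eta$-integrable Borel map $X\colon\M\to\R^N$ with
\begin{equation}\label{RN}
\int fX\,d\eta=\int f(\gamma(t))\,\gamma'(t)\,dP(\gamma,t)
\end{equation}
for all bounded Borel functions $f$ with compact support.

For $\xi\in\mathbb{Q}^N$ let $H_\xi(p):=\max_{v\in V_p}\xi\cdot v$, which is
continuous in $p$ by \eqref{V}. Since
$\xi\cdot\gamma'(t)\le H_\xi(\gamma(t))$, taking $f\ge0$ in \eqref{RN} shows
that $\xi\cdot X\le H_\xi$ $\eta$-a.e. The compact convex set $V_p$ is the
intersection of the countably many sets $\{v:\xi\cdot v\le H_\xi(p)\}$. Hence
$X_p\in V_p$ outside a Borel $\eta$-null set, on which we put $X=0$. So $X$ is a
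vector field on $\M$, future-directed causal with $X\T=1$ $\eta$-a.e.

Let $\Phi\in C_c^\infty(\M_{I^\circ})$, extended to an element of
$C_c^\infty(\R^N)$. Take $f=\partial_i\Phi$ in the $i$-th component of
\eqref{RN} and sum over $i$. This gives
\[
\int X\Phi\,d\eta=\int_{\AT}\int_I(\Phi\circ\gamma)'(t)\,dt\,d\sigma(\gamma)=0,
\]
because each $\Phi\circ\gamma$ is Lipschitz with compact support in $I^\circ$.

\emph{Assertions (a) and (b).} The first is part of Proposition~\ref{prop:CE}.
If $\mu$ has a causal velocity field, Propositions~\ref{prop:CE}
and~\ref{prop:lift} with $G=G_\mu$ give a measure $\sigma$ such that the causal
evolution $t\mapsto(\ev_t)_\sharp\sigma$ agrees with $\mu$ on $G_\mu$, hence
almost everywhere. The converse follows from (i) $\Rightarrow$ (iii), since
changing $\mu$ on a null set of times does not change $\eta$.
\end{proof}

\begin{rem}
Narrow continuity was used only to get $G_\mu=I$. For open $I$ it therefore
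suffices that $\Lambda_\mu(\Phi)$ be continuous for
$\Phi\in C_c^\infty(\M_{I})$, as one sees by multiplying by a cutoff in $\T$.
This is what the clause $\Lambda_\mu(\Phi)\in W^{1,\infty}(I)$ in \cite{Mil21}
provides if it is read as saying that the function itself is Lipschitz.
\end{rem}

\section*{Appendix: Vector fields as operators}

In \cite[Section 4]{Mil21} the field $X$ in (iii) is also described as a map
$D\colon C_c^\infty(\M_{I^\circ})\to L^\infty(\eta)$ with $\int D\Phi\,d\eta=0$
and the following properties:
\begin{itemize}
\item $D(\Theta(\Phi_1,\dots,\Phi_n))=
\sum_j\partial_j\Theta(\Phi_1,\dots,\Phi_n)\,D\Phi_j$ for smooth $\Theta$ with
$\Theta(0)=0$;
\item $D(\Phi\T)-\T D\Phi=\Phi$;
\item $D(\Phi f)-fD\Phi\ge0$ for $\Phi\ge0$ and every bounded smooth $f$ that is
\emph{causal}, i.e.\ nondecreasing along future-directed causal curves.
\end{itemize}
Every causal velocity field gives such a map by $D\Phi:=X\Phi$. We check the
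converse.

The first property includes linearity and the Leibniz rule. If $\Phi$ vanishes
on an open set $U$, then so does $D\Phi$, by the Leibniz rule for
$\Omega\Phi=0$ with $\Omega\in C_c^\infty(U)$. Now let $U$ be open and relatively
compact in a chart $x$ of $\M_{I^\circ}$, and let $\Omega$ be a cutoff supported
in the chart with $\Omega=1$ on $U$. On $U$ we have $\Omega^2=\Omega$, hence
$D\Omega=0$ there. Also on $U$, each $\Phi$ equals
$\Omega\,\widetilde\Phi(\Omega x)$ for some smooth $\widetilde\Phi$. The chain
rule gives $D\Phi=\sum_iD(\Omega x^i)\,\partial_i\Phi$ a.e.\ on $U$. These local
fields agree a.e.\ on overlaps and define a Borel field $X$ with $D\Phi=X\Phi$.
The other two properties say that $X\T=1$ a.e., and that $Xf\ge0$ a.e.\ for each
bounded smooth causal $f$.

It remains to find, for each $v\in T_p\M\setminus V_p$ with $d\T(v)=1$, such an
$f$ with $df(v)<0$. Countably many of the open sets $\{df<0\}\subset T\M$ then
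cover all these vectors, so $X_p\in V_p$ a.e.

By separation, some covector $\xi$ is positive on $V_p$ and negative on $v$.
Choose a smooth $\lambda$ with $\lambda(p)=0$ and $d(\T+\lambda)_p=\xi$. For
some $\kappa\in(0,1/2)$ we have $d(\T+\lambda)\ge2\kappa$ on $V_q$ for all $q$
in a neighbourhood $U$ of $p$. With $\theta$ as in Lemma~\ref{lem:cutoff}, put
$\Omega(q):=\theta(\beta\log(|q-p|/r))$, which extends by $1$ to $q=p$. Since
$\lambda(q)=O(|q-p|)$, choosing first $\beta>0$ and then $r>0$ small makes
$\supp\Omega\subset U$ and $|\lambda\,d\Omega|\le\kappa$ on every $V_q$. Then
\[
d(\T+\Omega\lambda)=(1-\Omega)\,d\T+\Omega\,d(\T+\lambda)+\lambda\,d\Omega
\ge\kappa\quad\text{on every }V_q,
\]
and $f:=\arctan(\T+\Omega\lambda)$ has the required properties.

\end{document}
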